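\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem*{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\go}{\rightsquigarrow}

\title{Consistent Rationing with Composition Down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
  This paper determines all continuous rules for claims problems that
  satisfy consistency and composition down. Earlier characterizations
  need a further axiom, such as equal treatment, strict monotonicity, or
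  composition up. The rules are described by a chain of rounding
  operations. Between neighboring roundings, the agents equalize a
  sacrifice of utility whenever at least three of them can be affected. A
  second theorem replaces continuity by scale invariance. Agents then
  fall into priority classes, and a class of at least three uses
  isoelastic equal sacrifice, weighted constrained equal awards, or a
  rule that cancels the smallest weighted claim first.

  \medskip\noindent{\sc Keywords:} Claims problems, taxation,
  consistency, composition down, equal sacrifice, associativity
\end{abstract}

\section{Introduction}

In a claims problem, an endowment is divided among agents who together
claim more than is available. The model covers bankruptcy, rationing, and
taxation \citep{oneill,aumann,young,thomson}. Two of its central axioms
ask that a division can be carried out in parts. Under \emph{consistency},
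a subgroup that divides its joint award anew arrives at the same awards.
Under \emph{composition down}, two successive cuts to the endowment have
the same effect as a single cut of the combined size.

Two quite different families satisfy both axioms. Equal sacrifice rules
make all agents give up the same amount of utility. Monotone path rules
cap the awards and lower the caps as the endowment shrinks. Both families
are discussed in the survey of \citet{moulin02}, and a description of the
whole class that contains them has, to our knowledge, remained open.
\citet{cmt} describe its continuous members that treat equals equally.
\citet{stovall14,stovall20} allows unequal treatment but adds axioms that
isolate one of the two families. \citet{moulin00} adds composition up and
scale invariance, and \citet{schlegel} has recently removed scale
invariance from that result.

Our first theorem describes every continuous rule in the class.
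Composition down makes successive cuts an associative operation. Some cuts
are idempotent: they round each claim down to a closed set, and repeating
them changes nothing. We select a maximal chain of these roundings, which
we call a ladder. Between two neighboring roundings there is no further
idempotent cut. If three or more agents are affected there, a small loss
of one agent can be repeated to measure the losses of the others, and this
yields an additive scale of sacrifice. The closed sets need not be
intervals, so the class is larger than a combination of the two known
families would suggest. We give the exact conditions under which such sets
can occur.

Our second theorem assumes scale invariance and no continuity. It shows
what becomes of the theorem of \citet{moulin00} when composition up is
dropped and nothing is put in its place. Exactly three families of rules
can govern a priority class of three or more agents, and one of them is
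discontinuous.

Section \ref{sec:example} presents a rule that illustrates the new
phenomena. Section \ref{sec:ladder} contains the axioms and the first
theorem, and Section \ref{sec:scale} the second. Earlier work is discussed
in Section \ref{sec:literature} and the remaining questions in Section
\ref{sec:conclusion}. The main proofs are in the appendices.

\section{Introductory Example}\label{sec:example}

Three taxpayers pay equal amounts as long as they have income left, with
one exception. The income of taxpayer 1 between $1$ and $2$ is a subsidy.
While her remaining income lies in this range, all further revenue is
collected from her alone. Figure \ref{fig:example} shows the post-tax
incomes when the pre-tax incomes are $(3,4,5)$. Between consecutive rows
the incomes change linearly.

\begin{figure}[ht]
  \centering
  \begin{tabular}{c|ccc}
    Endowment & Agent 1 & Agent 2 & Agent 3\\ \hline
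    12 & 3 & 4 & 5\\
    9 & 2 & 3 & 4\\
    8 & 1 & 3 & 4\\
    5 & 0 & 2 & 3\\
    1 & 0 & 0 & 1\\
    0 & 0 & 0 & 0
  \end{tabular}
  \caption{Equal Losses with a Subsidy}\label{fig:example}
\end{figure}

This rule is continuous and consistent, and it satisfies composition down.
Three of its features turn out to be general.

First, whatever the claims are, the awards at some endowment are obtained
by rounding the claim of agent 1 down to the set $[0,1]\cup[2,\infty)$ and
leaving the other claims as they are.

Second, from that point on the agents equalize sacrifice. Agents 2 and 3
have the utility $x$. Agent 1 has the utility
$\min\{x,1\}+\max\{x-2,0\}$, which is flat exactly where the rounding set
has a hole.

Third, agent 2 cannot be given the same subsidy. At the endowment $3$, the
claims $(2+\varepsilon,2)$ would lead to awards near $(2,1)$, and the
claims $(2,2+\varepsilon)$ to awards near $(1,2)$. Continuity thus permits
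holes for only one agent at a time.

\section{Ladder Rules}\label{sec:ladder}

Let $\cN$ be a finite or infinite population. A \emph{problem} consists of
a nonempty finite set $N\subseteq\cN$, claims $c\in\R_+^N$, and an
endowment $E\in[0,|c|]$, where $|c|=\sum_{i\in N}c_i$. A \emph{rule} $r$
assigns to each problem a vector $r(c,E)$ with $0\le r(c,E)\le c$ and
$|r(c,E)|=E$. Vectors are ordered coordinatewise, and $c_{ij}=(c_i,c_j)$.
The \emph{path} of $c$ is the set $\{r(c,E):0\le E\le|c|\}$. We write
$c\go x$ if $x$ lies on it.

\begin{axiom}[Consistency]\label{ax:cons}
  If $c\go x$, then $c_{ij}\go x_{ij}$ for all distinct $i,j\in N$.
\end{axiom}
\begin{axiom}[Composition Down]\label{ax:down}
  If $E\le E'\le|c|$, then $r(c,E)=r(r(c,E'),E)$.
\end{axiom}
\begin{axiom}[Continuity]\label{ax:cont}
  For each $N$, the map $(c,E)\mapsto r(c,E)$ is continuous.
\end{axiom}

Given composition down, consistency for pairs implies consistency for all
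subgroups (Lemma \ref{lem:paths}). A \emph{two-agent rule} is a rule for a
population of two. Such a rule is automatically consistent.

A \emph{grid} is a family $F=(F_i)_{i\in\cN}$ of closed subsets of $\R_+$
that contain $0$. It rounds a claims vector $c$ down to the vector
$\fl cF$ with coordinates
\[
  \fl{c_i}F=\max\,(F_i\cap[0,c_i]).
\]
Inclusions, intersections, unions, and closures of grids are taken agent
by agent. The \emph{zero grid} has all $F_i=\{0\}$ and the \emph{full
grid} has all $F_i=\R_+$. A \emph{ledge} of $F_i$ is a point $b>0$ of
$F_i$ such that $(a,b)\cap F_i=\emptyset$ for some $a<b$. Thus $F_i$ has
no ledge if and only if it is an interval.

\begin{definition}[Ladder]
  A ladder is a set $\cL$ of grids that is totally ordered by inclusion,
  contains the zero grid and the full grid, contains the intersection and
  the closure of the union of each of its nonempty subsets, and satisfies
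  the following conditions.
  \begin{itemize}
  \item[(L1)] For each $F\in\cL$, at most one of the sets $F_i$ has a
    ledge.
  \item[(L2)] If $F\subseteq G$ are in $\cL$ and a ledge of $G_i$ belongs
    to $F_i$, then $F_j=G_j$ for all $j\ne i$.
  \end{itemize}
  A \emph{bracket} is a pair $(F,G)$ of grids in $\cL$ with
  $F\subsetneq G$ and no grid of $\cL$ strictly between them. Its
  \emph{members} are the agents $i\in\cN$ with $F_i\ne G_i$.
\end{definition}

A ladder may have no brackets at all or infinitely many. Within a bracket,
losses are measured as follows.

\begin{definition}[Sacrifice Scale]
  A sacrifice scale for a member $i$ of a bracket $(F,G)$ is a continuous
  function $u_i:\R_+\setminus F_i\to\R$ with the following properties.
  \begin{itemize}
  \item[(S1)] If $a<b$ and $[a,b]\cap F_i=\emptyset$, then
    $u_i(a)\le u_i(b)$, with strict inequality if and only if $(a,b)$
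    meets $G_i$.
  \item[(S2)] If $b$ is a ledge of $F_i$, then $u_i(x)\to\infty$ as
    $x\uparrow b$.
  \end{itemize}
  For $\fl{c_i}F\le x_i<c_i$, the \emph{sacrifice} of agent $i$ is
  \[
    \Delta_i(c_i,x_i)=u_i(c_i)-\lim_{y\downarrow x_i}u_i(y)\in[0,\infty],
  \]
  and we set $\Delta_i(c_i,c_i)=0$.
\end{definition}

\begin{definition}[Ladder Rule]
  Take a ladder $\cL$. For each bracket $(F,G)$ with exactly two members,
  take a two-agent rule $\rho$ for these members that satisfies Axioms
  \ref{ax:down} and \ref{ax:cont} and under which the path of every $c$
  contains $\fl cF$ and $\fl cG$. For each bracket with at least three
  members, take a sacrifice scale for every member. The associated ladder
  rule selects the vector $x$ with $0\le x\le c$ and $|x|=E$ that
  satisfies the following conditions.
  \begin{itemize}
  \item[(R1)] For every $F\in\cL$, $x\le\fl cF$ or $x\ge\fl cF$.
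  \item[(R2)] If a bracket $(F,G)$ has exactly two members $i,j$, both in
    $N$, and $\fl cF\le x\le\fl cG$, then $c_{ij}\go_\rho x_{ij}$.
  \item[(R3)] If a bracket $(F,G)$ has at least three members and
    $x\ge\fl cF$, then for all its members $i,j\in N$,
    \[
      x_i>\fl{c_i}F\quad\Longrightarrow\quad
      \Delta_j(c_j,x_j)\le\Delta_i(c_i,x_i).
    \]
  \end{itemize}
\end{definition}

By (R1), the path of $c$ visits every rounding of $c$. By (R3), members
make equal sacrifices, except that a member who has reached the bottom of
the bracket may sacrifice less. Members are counted in the population, so
(R3) also governs problems in which only two of them are present.

\begin{proposition}\label{prop:defined}
  In every problem, exactly one vector $x$ with $0\le x\le c$ and $|x|=E$
  satisfies (R1)--(R3).
\end{proposition}

\begin{theorem}\label{thm:ladder}
  The following statements about a rule $r$ are equivalent.
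  \begin{enumerate}
  \item $r$ satisfies consistency, composition down, and continuity.
  \item $r$ is a ladder rule.
  \end{enumerate}
\end{theorem}

\begin{example}
  With at least three agents, the ladder that consists of the zero grid
  and the full grid gives the equal sacrifice rules with arbitrary
  continuous, strictly increasing utilities on $(0,\infty)$. At the other
  extreme, the grids $F_i^t=[0,tw_i]$ for $t\in[0,\infty]$ and weights
  $w_i>0$ form a ladder without brackets. (Here $[0,\infty]$ stands for
  $\R_+$ when it is a component of a grid.) This ladder gives the
  \emph{weighted constrained equal awards} rule $x_i=\min\{c_i,tw_i\}$.

  The rule of Section \ref{sec:example} uses the zero grid and the grids
  $G^t$, $1\le t\le2$, with $G_1^t=[0,t]\cup[2,\infty)$ and
  $G_2^t=G_3^t=\R_+$. Its only bracket lies between the zero grid and
  $G^1$.
\end{example}

\begin{example}
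  To see the role of (S2), insert between the zero grid and the full grid
  the single grid $F_1=\{0,1\}$, $F_2=F_3=\{0\}$. In the upper bracket let
  $u_2=u_3=\ln$, and let $u_1(x)$ be $\ln(x/(1-x))$ for $x<1$ and
  $\ln(x-1)$ for $x>1$. If agent 1 claims at least one unit, she keeps that
  unit until the others have nothing. If she claims less, no positive
  amount is protected. The rule is nevertheless continuous, because a claim
  just below $1$ is at first reduced very slowly.
\end{example}

\begin{example}
  Brackets with two members must be treated separately. Consider the
  two-agent rule that divides proportionally if $c_1\le c_2$ and uses
  constrained equal awards if $c_1\ge c_2$. It satisfies the three axioms.
  Its paths respect no roundings other than the two trivial ones. Sacrifice
  scales for the resulting bracket would be strictly increasing, and so
  could not let agent 1 bear a loss alone while both awards are positive.
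\end{example}

Ledges and two-member brackets arise only from unequal treatment. Call two
distinct agents \emph{twins} if they receive equal awards whenever their
claims are equal.

\begin{corollary}\label{cor:twins}
  Suppose that $r$ satisfies Axioms \ref{ax:cons}--\ref{ax:cont} and that
  every agent has at least two twins. Then $r$ is a ladder rule whose grids
  consist of intervals and whose brackets are all governed by (R3).
\end{corollary}
\begin{proof}
  For twins $i,j$ and $F\in\cL$, the point $\fl{(x,x)}F$ is on the path of
  $(x,x)$, so its coordinates agree for every $x$. Hence $F_i=F_j$. Now (L1)
  excludes ledges, and the twins of a member are members.
\end{proof}

When all agents are twins, these are the generalized equal sacrifice rules
of \citet{cmt}.

\section{Scale Invariance}\label{sec:scale}

We now drop continuity and impose the following axiom instead.

\begin{axiom}[Scale Invariance]\label{ax:scale}
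  For all $t>0$, $r(tc,tE)=t\,r(c,E)$.
\end{axiom}

\begin{definition}[Priority Composition]
  Let $\cN$ be partitioned into classes that are totally ordered by
  seniority, and let a rule be given for each class. Their priority
  composition honors the claims of more senior classes in full before it
  pays a less senior class. The total received by a class is divided by the
  rule of that class.
\end{definition}

\begin{definition}[Isoelastic Equal Sacrifice]
  For $p\in\R$ and weights $w_i>0$, the isoelastic equal sacrifice rule is
  given by (R3) for the bracket between the zero grid and the full grid,
  with
  \[
    u_i(x)=\begin{cases}
      w_i\ln x, & p=0,\\
      w_i\,(x^p-1)/p, & p\ne0.
    \end{cases}
  \]
\end{definition}

With equal weights, $p=0$ is the proportional rule and $p=1$ is the
constrained equal losses rule.

\begin{definition}[Smallest-First Rule]
  Fix weights $w_i>0$ and a weak order on the agents. Sort the agents with
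  positive claims by increasing $c_i/w_i$, and break ties by the weak order.
  Agents who remain tied form a group. The smallest-first rule imposes
  losses on one group after another, proportionally within a group, and
  turns to the next group only when the current one has nothing left.
\end{definition}

\begin{theorem}\label{thm:scale}
  The following statements about a rule $r$ are equivalent.
  \begin{enumerate}
  \item $r$ satisfies consistency, composition down, and scale invariance.
  \item $r$ is a priority composition in which every class of two agents
    uses a two-agent rule satisfying composition down and scale invariance,
    and every class of at least three agents uses an isoelastic equal
    sacrifice rule, a weighted constrained equal awards rule, or a
    smallest-first rule.
  \end{enumerate}
\end{theorem}

\begin{example}
  Under a smallest-first rule with equal weights, the claims
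  $(1+\varepsilon,1)$ and the endowment $1$ lead to the awards $(1,0)$,
  whereas the claims $(1,1+\varepsilon)$ lead to $(0,1)$. Continuity
  therefore cannot be omitted from Theorem \ref{thm:ladder}. By Theorem
  \ref{thm:scale}, smallest-first rules are the only discontinuous rules
  that a class of at least three agents can use under scale invariance.
\end{example}

\section{Literature}\label{sec:literature}

\subsection{Equal Sacrifice and Monotone Paths}

\citet{young} derives equal sacrifice from our three axioms together with
equal treatment and two strictness conditions. \citet{cmt} remove the
strictness conditions. Their rules cut the income axis into brackets that
are common to all agents, and we have taken the term from them. This is the
closest predecessor of Theorem \ref{thm:ladder}, which removes equal
treatment as well. Corollary \ref{cor:twins} explains why ledges, flat
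scales, and two-member brackets do not appear in the symmetric case.

Equal sacrifice with agent-specific utilities is characterized by
\citet{naumova} and \citet{stovall20} under additional monotonicity
requirements. That scale invariance forces isoelastic utilities
\emph{within} the equal sacrifice family is due to \citet{young} and
\citet{stovall20}. We repeat the short argument for completeness. Monotone
path rules are characterized through strengthenings of composition down by
\citet{martinez} and \citet{stovall14}. \citet{moulinstong} study
consistency and composition for indivisible units, where rankings of
agent-claim pairs also play a central role.

\subsection{Two Composition Axioms}

Composition up is the counterpart of composition down for increases of the
endowment. \citet{moulin00} characterizes the consistent, scale invariant
rules that satisfy both. The decomposition into priority classes and the
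special role of classes of two agents originate in his paper.
\citet{chambers} finds further rules when scale invariance is dropped, and
\citet{schlegel} completes that classification: a class of at least three
agents uses a log-exponential rule, weighted constrained equal awards, or
weighted constrained equal losses. Schlegel also shows that his axioms
imply continuity. All of these rules are therefore ladder rules. Neither of
our theorems assumes composition up, and the proofs do not use these
classifications.

\subsection{Associativity and Measurement}

Separating the idempotents of an associative operation and finding additive
scales between them is the method of \citet{mostert}; see \citet{aczel} for
the associativity equation. Here no operation on a common interval is given
in advance, so we construct the scales directly. The construction counts
repetitions of a small unit, as in H\"older's theorem and the standard
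sequences of \citet{klst}. Lemma \ref{lem:cycles} is a version with ties of
the fact that a strongly connected multipartite tournament with at least
three parts contains a directed triangle \citep{bondy}. The reduction to
pairs in Lemma \ref{lem:paths} is the standard converse consistency
argument \citep{thomson}.

\section{Conclusion}\label{sec:conclusion}

Under consistency, composition down, and continuity, equal sacrifice arises
in every bracket that affects three agents. It requires neither symmetry
nor strict monotonicity. The remaining freedom lies in the ladder, in the
scales, and in the rules for brackets that affect only two agents.

Both theorems take two-agent rules as building blocks, since consistency
places no restriction on a population of two. Rules that are neither
continuous nor scale invariant are not classified here.

\appendix

\section{Preliminaries}

In this appendix $r$ satisfies Axioms \ref{ax:cons} and \ref{ax:down}. The
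first lemma is used throughout, often without mention.

\begin{lemma}\label{lem:paths}\leavevmode
  \begin{enumerate}
  \item[(a)] The map $E\mapsto r(c,E)$ is nondecreasing and $1$-Lipschitz in
    the sum norm. Any two points of a path are comparable, and if they differ
    in only one coordinate, the path contains the segment between them. The
    relation $\go$ is transitive. If $x\ge y$ lie on a common path, then
    $x\go y$.
  \item[(b)] For $0\le x\le c$, we have $c\go x$ if and only if
    $c_{ij}\go x_{ij}$ for all pairs. The path of $c$ projects onto the whole
    path of $c_{ij}$.
  \item[(c)] The rule is continuous if and only if $\go$ is a closed relation
    for every pair of agents.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $E\le E'$, composition down gives $r(c,E)\le r(c,E')$, and the
  coordinates of the difference sum to $E'-E$. The rest of (a) follows from
  this and from composition down. For (b), suppose the pairwise condition
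  holds and let $y=r(c,|x|)$. If $y\ne x$, then $x_i<y_i$ and $x_j>y_j$ for
  some $i,j$, and the path of $c_{ij}$ has incomparable points. The
  projection is onto because the sum of the two coordinates varies
  continuously from $0$ to $c_i+c_j$. For (c), a rule is locally bounded, so
  it is continuous if and only if its graph is closed. Now apply (b).
\end{proof}

A \emph{state} is a pair $(i,x)$ with $i\in\cN$ and $x>0$. For states
$s=(i,x)$ and $t=(j,y)$ of distinct agents, write $s\succ t$ if
$(x,y)\go(x',y)$ for some $x'<x$. In words, agent $i$ bears the first losses
alone. This relation is asymmetric. Write $s\succsim t$ if $t\succ s$ fails.
Neither relation is defined between states of the same agent.

\begin{lemma}\label{lem:wait}
  Let $i\ne j$, $0\le a<b$, and $y>0$. Then $(b,y)\go(a,y)$ if and only if
  $(i,x)\succ(j,y)$ for all $x\in(a,b]$.
\end{lemma}
\begin{proof}
  Necessity follows from Lemma \ref{lem:paths}(a). Conversely, let $a'$ be
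  the least number with $(b,y)\go(a',y)$. If $a'>a$, then
  $(i,a')\succ(j,y)$, and transitivity produces a smaller number. Hence
  $a'\le a$, and $(a,y)$ lies on the path.
\end{proof}

\begin{lemma}\label{lem:cycles}
  If $s\succsim t\succsim w$ are states of three distinct agents, then
  $s\succsim w$, and $s\succ w$ if one of the two steps is strict. Moreover,
  no closed walk $s_0\succsim s_1\succsim\dots\succsim s_m=s_0$ both visits
  at least three agents and has a strict step.
\end{lemma}
\begin{proof}
  For positive claims $c$, let $e_i=\min\{E:r_i(c,E)=c_i\}$. By Lemma
  \ref{lem:paths}(b), $(i,c_i)\succ(j,c_j)$ holds if and only if some point
  $x$ of the path of $c$ has $x_i<c_i$ and $x_j=c_j$, that is, if and only if
  $e_i>e_j$. This proves the first assertion.

  For the second, take a shortest counterexample. It does not alternate
  between two agents, so it has cyclically consecutive states
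  $v\succsim w\succsim v'$ of three distinct agents. Deleting $w$ gives a
  shorter closed walk with a strict step, which must visit only the agents of
  $v$ and $v'$. Write the original walk as
  $w\succsim v'\succsim\dots\succsim v\succsim w$. Any two consecutive states
  from $v'$ to $v$ belong, together with $w$, to three distinct agents.
  Repeated use of the first assertion gives $w\succsim v$, strictly so if a
  step other than the last is strict. Either this or a strict last step is a
  contradiction.
\end{proof}

A set $L$ of states is a \emph{lower set} if $t\in L$ and $t\succsim s$ imply
$s\in L$. Equivalently, $s\succ t$ whenever $s\notin L$ and $t\in L$ belong
to distinct agents. We write $L_i=\{x:(i,x)\in L\}$. Unions and intersections
of lower sets are lower sets. The smallest lower set containing $t$ is
denoted by $L(t)$. It consists of $t$ and the states that can be reached from
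$t$ by a $\succsim$-walk.

\section{Proof of Proposition \ref{prop:defined}}

\begin{proof}
  For a bracket $(F,G)$, conditions (R2) and (R3) hold automatically if
  $x\le\fl cF$ or $x\ge\fl cG$. (In the second case all sacrifices vanish by
  (S1).) Given (R1), they are therefore restrictive only for a bracket with
  $|\fl cF|<E<|\fl cG|$. Call such a bracket \emph{active}.

  Let $G$ be the intersection of all $H\in\cL$ with $|\fl cH|\ge E$, and let
  $g=\fl cG$. By compactness, $g$ is the infimum of these vectors $\fl cH$, so
  $|g|\ge E$. If $|g|=E$, then no bracket is active and $g$ is the only
  solution.

  Suppose $|g|>E$. Then $E>0$. Consider the grids $H\in\cL$ with
  $|\fl cH|<E$. Let $F$ be the closure of their union and $z$ the supremum of
  their vectors $\fl cH$. Then $F\subseteq G$ and $|z|\le E$. For vectors with
  sum $E$, (R1) is equivalent to $z\le x\le g$. The only possible active
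  bracket is $(F,G)$.

  Assume first that $F=G$. The union defining $F_i$ has no point in
  $(z_i,c_i]$, so $F_i$ has none in $(z_i,c_i)$. Hence $z_i<g_i$ implies that
  $c_i$ is a ledge of $F_i$. By (L1), $z$ and $g$ differ in only one
  coordinate, and exactly one vector between them has sum $E$.

  If $F\ne G$, then $f=\fl cF$ has $|f|<E$. Thus $z=f$, and $(F,G)$ is an
  active bracket. If only one member is in $N$, the vectors between $f$ and
  $g$ form a segment. If the bracket has exactly two members, both in $N$,
  then (R2) selects the part of a $\rho$-path between $f_{ij}$ and $g_{ij}$.
  In both cases there is exactly one solution.

  In the remaining case (R3) applies. By (L1), we can choose a member
  $k\in N$ such that $G_j$ is an interval for every other member $j\in N$. For
  each member $i\in N$, the map $\Delta_i(c_i,\cdot):[f_i,g_i]\to[0,\infty]$
  is continuous, nonincreasing, and zero at $g_i$. For $j\ne k$ it is strictly
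  decreasing. For $t\in[0,\infty]$, let $\xi_j(t)$ be the point at which it
  takes the value $\min\{t,\Delta_j(c_j,f_j)\}$. The solutions of (R3) between
  $f$ and $g$ are precisely the following:
  \begin{itemize}
  \item $f_k<x_k\le g_k$ and $x_j=\xi_j(\Delta_k(c_k,x_k))$ for all members
    $j\ne k$;
  \item $x_k=f_k$ and $x_j=\xi_j(t)$ for all members $j\ne k$, with a common
    $t\ge\Delta_k(c_k,f_k)$.
  \end{itemize}
  Together they form a continuous monotone curve from $g$ to $f$. It has
  exactly one point with sum $E$.
\end{proof}

\section{Proof of Theorem \ref{thm:ladder}}

\subsection{Ladder Rules Satisfy the Axioms}

Let $r$ be a ladder rule. By Proposition \ref{prop:defined}, $c\go x$ means
that $0\le x\le c$ and (R1)--(R3) hold. When a bracket $(F,G)$ is fixed, we
write $f=\fl cF$ and $g=\fl cG$.

\paragraph{Consistency.}
Condition (R1) passes from $(c,x)$ to $(c_{ij},x_{ij})$. Fix a bracket. If
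$f\le x\le g$, then (R2) and (R3) pass to the pair as well. Otherwise $x\le f$
or $x\ge g$, and they hold for the pair automatically.

\paragraph{Composition down.}
It suffices to show that $c\go x\go y$ implies $c\go y$. Let $F\in\cL$. If
$x\le\fl cF$, then $y\le\fl cF$. If $x\ge\fl cF$, then $\fl xF=\fl cF$, which
is comparable with $y$. This gives (R1).

Fix a bracket with $y\ge f$, so that $\fl xF=f$. If it has at least three
members, then $\Delta_i(c_i,y_i)=\Delta_i(c_i,x_i)+\Delta_i(x_i,y_i)$. Since
$y_i>f_i$ implies $x_i>f_i$, (R3) follows by adding two inequalities.

For (R2), restrict all vectors to the two members and suppose $f\le y\le g$.
If $x\ge g$, then $\fl xG=g$, so $x\go_\rho g$ and $x\go_\rho y$. Hence
$c\go_\rho g\go_\rho y$. If $x\le g$, then $c\go_\rho x$, and it remains to
show $x\go_\rho y$. For $y\le\fl xG$ this is (R2). Otherwise
$\fl xG\le y\le x$. If $\fl{x_l}G<x_l\le g_l$, then $G_l$ has a ledge, so by
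(L1) the vectors $x$ and $\fl xG$ differ in at most one coordinate. The
segment between them lies on the $\rho$-path of $x$ and contains $y$.

\paragraph{Continuity.}
By Lemma \ref{lem:paths}(c), we may take $N=\{i,j\}$. Let $c^n\go x^n$ and
$(c^n,x^n)\to(c,x)$. We check (R1)--(R3) for $(c,x)$.

Suppose (R1) fails at $F$, say $x_i<\fl{c_i}F$ and $x_j>\fl{c_j}F$. Let
$\mathcal H$ be the set of grids $H\in\cL$ with $H\supseteq F$ and
$H_j\cap[x_j,c_j]=\emptyset$. It contains $F$. For $H\in\mathcal H$ and large
$n$ we have $x_j^n>\fl{c_j^n}H$, and hence $x_i^n\ge\fl{c_i^n}H$ by (R1).
Therefore $H_i\cap(x_i,c_i)=\emptyset$. Since $F_i$ meets $(x_i,c_i]$, the
point $c_i$ belongs to $F_i$ and is a ledge of every such $H_i$. By (L2), all
grids in $\mathcal H$ have the same $j$-component. The closure $F'$ of their
union is thus the largest element of $\mathcal H$.

Let $G$ be the intersection of the grids in $\cL$ whose $j$-component meets
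$[x_j,c_j]$. By compactness, $G_j$ meets this interval. So $(F',G)$ is a
bracket and $j$ is a member. By (L2), $c_i$ is not a ledge of $G_i$. Hence
$G_i$ meets $(x_i,c_i)$, and $i$ is a member too. For large $n$ we have
$x_i^n<\fl{c_i^n}G$, and (R1) gives
\[
  \fl{c^n}{F'}\le x^n\le\fl{c^n}G.
\]
If the bracket has two members, then (R2) and the continuity of $\rho$ give
$c\go_\rho x$. This is impossible, since $x$ is not comparable with
$\fl c{F'}$. If it has more members, then (R3) gives
$\Delta_i(c_i^n,x_i^n)\le\Delta_j(c_j^n,x_j^n)$, and the right side is
bounded. For large $n$, the inequalities $\fl{c_i^n}{F'}\le x_i^n<c_i$ force
$c_i^n<c_i$. For fixed $a\in(x_i,c_i)$, the left side is therefore eventually
at least $u_i(c_i^n)-u_i(a)$, which tends to infinity by (S2). This
contradiction proves (R1).

Now fix a bracket $(F,G)$ of which $i$ and $j$ are members. We may assume
$f\le x\le g$ and $x\ne f$. For some agent $l$, the interval $[x_l,c_l]$
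misses $F_l$. By (R1), $x^n\ge\fl{c^n}F$ for large $n$.

For (R3), let $x_i>f_i$. Then $x_i^n>\fl{c_i^n}F$ for large $n$, and
$\Delta_i(c_i^n,x_i^n)\to\Delta_i(c_i,x_i)$. There is nothing to prove if
$x_j=c_j$. Otherwise, for each $a\in(x_j,c_j)$ and large $n$,
\[
  u_j(c_j^n)-u_j(a)\le\Delta_j(c_j^n,x_j^n)\le\Delta_i(c_i^n,x_i^n).
\]
Let $n\to\infty$ and then $a\downarrow x_j$.

For (R2), the continuity of $\rho$ suffices if $x^n\le\fl{c^n}G$ infinitely
often. Otherwise $x^n\ge\fl{c^n}G$ for large $n$, so $(x_l,c_l)$ misses $G_l$
for both agents. We may assume $x\ne g$, say $x_i<g_i$. Then $g_i=c_i$ is a
ledge of $G_i$, and $x_j=g_j$ by (L1). Put $a=\fl{x_i}G$. For $b\in(x_i,c_i)$
we have $(b,c_j)\go_\rho(a,g_j)$, and letting $b\uparrow c_i$ gives
$c\go_\rho(a,g_j)$. Since $x$ lies on the segment from $g$ to $(a,g_j)$, we
get $c\go_\rho x$.

\subsection{Construction of the Ladder}

Now let $r$ satisfy Axioms \ref{ax:cons}--\ref{ax:cont}. Call a grid $H$ a
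\emph{floor} if $c\go\fl cH$ for all $c$.

\begin{lemma}\label{lem:floors}
  The states in a floor form a lower set. Conversely, if $L$ is a lower set,
  then the grid $\bar L$ with components $\overline{L_i}\cup\{0\}$ is a floor.
  Every floor $H$ satisfies, for $i\ne j$ and $a<b$,
  \begin{equation}\label{eq:hole}
    (a,b)\cap H_i=\emptyset,\quad y\in H_j
    \quad\Longrightarrow\quad(b,y)\go(a,y).
  \end{equation}
\end{lemma}
\begin{proof}
  If $H$ is a floor, $x\notin H_i$, and $y\in H_j$, then
  $(x,y)\go(\fl xH,y)$. This proves the first assertion and shows that every
  floor is of the form $\bar L$.

  Let $H=\bar L$ for a lower set $L$, and suppose $(a,b)$ misses $H_i$. For
  $b'\in(a,b)$ we have $(b',y)\go(a,y)$ if $y=0$, and by Lemma
  \ref{lem:wait} also if $y\in L_j$. Continuity gives \eqref{eq:hole}. Given
  claims $c$ of two agents, let $h=\fl cH$. Follow the path down from $c$
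  until one coordinate first reaches its value in $h$, say at $(x_i,h_j)$ with
  $x_i\ge h_i$. By \eqref{eq:hole}, $(x_i,h_j)\go h$. Thus $c\go h$, and Lemma
  \ref{lem:paths}(b) extends this to any number of agents.
\end{proof}

It follows that intersections of floors and closures of unions of floors are
floors. Let $\cL$ be a maximal chain of floors, which exists by Zorn's lemma.
It contains the zero grid and the full grid. The intersection and the closure
of the union of a nonempty subset of $\cL$ are comparable with every element
of $\cL$, and so belong to $\cL$.

Suppose $F\in\cL$ has ledges $b\in F_i$ and $b'\in F_j$, where $i\ne j$. By
\eqref{eq:hole}, the path of $(b,b')$ contains points $(a,b')$ and $(b,a')$
with $a<b$ and $a'<b'$. These are incomparable, which proves (L1). Suppose
$F\subseteq G$ are in $\cL$, a ledge $b$ of $G_i$ lies in $F_i$, and
$y\in G_j\setminus F_j$ for some $j\ne i$. The path of $(b,y)$ contains
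$(b,\fl yF)$ and, by \eqref{eq:hole}, a point $(a,y)$ with $a<b$. These are
again incomparable, which proves (L2).

Thus $\cL$ is a ladder, and $r$ satisfies (R1). For a bracket with two members,
let $\rho$ be the restriction of $r$ to these agents. Then (R2) holds. By
Proposition \ref{prop:defined}, it only remains to find sacrifice scales for
which $r$ satisfies (R3).

\subsection{Construction of the Sacrifice Scales}

Fix a bracket $(F,G)$ with at least three members, and put
$D_i=G_i\setminus F_i$. All agents in this subsection are members. Since $\cL$
is maximal, no floor lies strictly between $F$ and $G$.

\begin{lemma}\label{lem:nowait}
  Let $i\ne j$, $y\in D_j$, and $a<b$. Then $(b,y)\go(a,y)$ if and only if
  $(a,b)\cap G_i=\emptyset$.
\end{lemma}
\begin{proof}
  Sufficiency is \eqref{eq:hole}. Suppose $(b,y)\go(a,y)$ and put $t=(j,y)$,
  so that $(i,x)\succ t$ for all $x\in(a,b]$. The states in $F$ form a lower
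  set that excludes $t$, so $(a,b)$ misses $F_i$. Suppose that it meets $D_i$.

  For any state $w$ in $G$ but not in $F$, the grid $F\cup\overline{L(w)}$ is
  a floor that lies in $G$ and strictly contains $F$. It therefore equals $G$.
  Thus, for every $l$, the set $L(w)_l$ lies in $G_l$ and its closure contains
  $D_l$. Take a third member $k$. Since $D_k$ is nonempty and open in $G_k$,
  the set $L(t)$ contains a state $w=(k,z)$ with $z\in D_k$. In turn, $L(w)$
  contains a state $s=(i,x)$ with $x\in(a,b)$. The closed walk
  $s\succ t\succsim\dots\succsim w\succsim\dots\succsim s$ contradicts Lemma
  \ref{lem:cycles}.
\end{proof}

By (L1), we can choose a member $k$ such that $G_j$ is an interval for all
other members $j$. Let $M$ be the set of these other members. It has at least
two elements.

Let $l$ be any member and $I=[a,b]$, $a\le b$, an interval in
$\R_+\setminus F_l$. For $j\in M\setminus\{l\}$ and $y\in G_j$, define
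$\sigma_I(y)$ by
\[
  (b,y)\go(a,\sigma_I(y)).
\]
This is what remains to agent $j$ when agent $l$ has lost $I$. Intervals and
points are always understood to carry the names of their agents.

\begin{lemma}\label{lem:sigma}
  The number $\sigma_I(y)$ is well defined, is at least $\fl yF$, and is
  jointly continuous in $(a,b,y)$. Moreover:
  \begin{enumerate}
  \item[(a)] $\sigma_{[b,b]}$ is the identity, and
    $\sigma_{[a,b]}=\sigma_{[a,a']}\circ\sigma_{[a',b]}$ for $a\le a'\le b$.
  \item[(b)] $\sigma_I$ is nondecreasing.
  \item[(c)] For $y\in D_j$, $\sigma_I(y)<y$ if and only if $(a,b)$ meets
    $G_l$.
  \item[(d)] If $i,j\in M\setminus\{l\}$ are distinct, $x\in G_i$, and
    $y\in G_j$, then $(x,y)\go(\sigma_I(x),\sigma_I(y))$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The path of $(b,y)$ has a point with first coordinate $a$. This point is
  comparable with $\fl{(b,y)}F$ and $a>\fl bF$, which gives the lower bound. If
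  there were two such points, then $(a,y')\go(a,y'')$ for some $y''<y'$ in the
  interval $G_j$. For $a\in D_l$ this contradicts Lemma \ref{lem:nowait}. For
  $a\notin G_l$ it contradicts $(l,a)\succ(j,y')$, which holds because $G$ is a
  floor. Continuity follows from uniqueness, local boundedness, and the
  closedness of $\go$.

  Part (a) follows from uniqueness and transitivity. For (b), let $y_1<y_2$.
  The difference $\sigma_{[a,b]}(y_2)-\sigma_{[a,b]}(y_1)$ is continuous in $a$
  and positive at $a=b$. By (a), once it vanishes it remains zero as $a$
  decreases. Part (c) restates Lemma \ref{lem:nowait}. For (d), take a point
  with first coordinate $a$ on the path of $(b,x,y)$ and apply consistency to
  the three pairs.
\end{proof}

A \emph{stretch} of an agent $j\in M$ is a nondegenerate compact interval in
$D_j$.

\begin{lemma}\label{lem:count}
  There are continuous functions $u_j:D_j\to\R$ for $j\in M$, strictly
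  increasing on each component of $D_j$, such that for distinct $i,j\in M$ and
  intervals $[a,b]\subseteq D_i$, $[a',b']\subseteq D_j$,
  \begin{equation}\label{eq:match}
    (b,b')\go(a,a')\quad\Longrightarrow\quad
    u_i(b)-u_i(a)=u_j(b')-u_j(a').
  \end{equation}
\end{lemma}
\begin{proof}
  Fix $z\in D_k$. For large $m$, the interval $K_m=[z-1/m,z+1/m]$ misses $F_k$.
  Let $\tau_m=\sigma_{K_m}$, and for a stretch $I=[a,b]$ let
  \[
    n_m(I)=\min\{n:\tau_m^n(b)<a\}\ge1.
  \]
  This number is finite. Otherwise the decreasing orbit of $b$ would converge
  to a fixed point in $I$, contrary to Lemma \ref{lem:sigma}(c). Also
  $n_m(I)\to\infty$, because $\tau_m$ tends to the identity uniformly on $I$.

  For adjacent stretches $[a,b]$ and $[b,d]$, put $n=n_m([b,d])$. Then
  $\tau_m^n(d)<b\le\tau_m^{n-1}(d)$. Since $\tau_m$ is nondecreasing,
  \begin{equation}\label{eq:almost}
    n_m([a,b])+n_m([b,d])-1\le n_m([a,d])\le n_m([a,b])+n_m([b,d]).
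  \end{equation}

  Next let $I=[a,b]$ and $J=[a',b']$ be stretches of distinct agents. We claim
  that
  \begin{equation}\label{eq:compare}
    \sigma_I(b')\le a'\quad\Longrightarrow\quad n_m(J)\le n_m(I)+1.
  \end{equation}
  Put $n=n_m(I)$. By Lemma \ref{lem:sigma}(d) and transitivity, the path of
  $(b,b')$ contains $(\tau_m^n(b),\tau_m^n(b'))$. It also contains
  $(a,\sigma_I(b'))$. Since $\tau_m^n(b)<a$, comparability gives
  $\tau_m^n(b')\le a'$. Hence $\tau_m^{n+1}(b')\le\tau_m(a')<a'$, as claimed.

  For arbitrary stretches $I,J$ of distinct agents, $\sigma_I$ has no fixed
  point in $J$. The $\sigma_I$-orbit of the upper end of $J$ therefore cuts $J$
  into finitely many stretches, say $q$, to each of which \eqref{eq:compare}
  applies. By \eqref{eq:almost}, $n_m(J)\le2q\,n_m(I)$, where $q$ does not
  depend on $m$. Two stretches of the same agent can be compared through a
  stretch of another agent in $M$. Thus, for any two stretches, the ratio of
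  their counts stays bounded away from zero and infinity.

  Fix a stretch $I_0$ and a free ultrafilter on the positive integers. Let
  $\mu(I)\in(0,\infty)$ be the limit of $n_m(I)/n_m(I_0)$ along this
  ultrafilter. By \eqref{eq:almost}, $\mu$ is additive over adjacent stretches.
  On each component of $D_j$ there is therefore a strictly increasing $u_j$
  with $\mu([a,b])=u_j(b)-u_j(a)$. By \eqref{eq:compare}, $\sigma_I(b')\le a'$
  implies $\mu(J)\le\mu(I)$.

  Suppose $(b,b')\go(a,a')$ as in \eqref{eq:match}. By Lemma \ref{lem:nowait},
  either both intervals are single points or both are stretches. In the second
  case $\sigma_I(b')=a'$ and $\sigma_J(b)=a$, so $\mu(I)=\mu(J)$. This proves
  \eqref{eq:match}.

  Finally, let $y\in D_j$ and $\varepsilon>0$. By subdivision, another agent in
  $M$ has a stretch $I$ with $\mu(I)<\varepsilon$. Since $\sigma_I$ is
  continuous and $\sigma_I(y)<y$, every stretch $[a',b']$ in a small
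  neighborhood of $y$ satisfies $\sigma_I(b')\le a'$, and hence
  $\mu([a',b'])<\varepsilon$. So $u_j$ is continuous at $y$.
\end{proof}

If $j\in M$ and $G_j=[0,\gamma]$, we extend $u_j$ to $(\gamma,\infty)$ by a
constant, equal to $u_j(\gamma)$ if $\gamma\in D_j$. Then $u_j$ is continuous on
$\R_+\setminus F_j$ and satisfies (S1).

\begin{lemma}\label{lem:last}
  There is a continuous function $u_k:\R_+\setminus F_k\to\R$ satisfying (S1)
  such that \eqref{eq:match} also holds for $i=k$, $j\in M$,
  $[a,b]\subseteq\R_+\setminus F_k$, and $[a',b']\subseteq D_j$.
\end{lemma}
\begin{proof}
  Fix two agents in $M$, call them $1$ and $2$, and fix $y_1\in D_1$ and
  $y_2\in D_2$. Call a compact interval $K\subseteq\R_+\setminus F_k$
  \emph{short} if $\sigma_K(y_1)\in D_1$ and $\sigma_K(y_2)\in D_2$.
  Subintervals of short intervals are short, and every point of
  $\R_+\setminus F_k$ has a short neighborhood. For short $K$, put
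  $\nu(K)=u_1(y_1)-u_1(\sigma_K(y_1))$. Then
  \begin{equation}\label{eq:nu}
    \nu(K)=u_j(y)-u_j(\sigma_K(y))
    \quad\text{whenever $j\in M$ and $y,\sigma_K(y)\in D_j$.}
  \end{equation}
  For $j\ne1$ this follows from Lemma \ref{lem:sigma}(d) and \eqref{eq:match}.
  For $j=1$, compare both $y$ and $y_1$ with $y_2$ in the same way.

  By \eqref{eq:nu} and Lemma \ref{lem:sigma}(a), $\nu$ is additive under
  subdivision of a short interval. Extend it to all compact intervals in
  $\R_+\setminus F_k$ by subdividing them into short ones. Common refinements
  show that the result is independent of the subdivision. On each component of
  $\R_+\setminus F_k$, choose $u_k$ with $\nu([a,b])=u_k(b)-u_k(a)$. Continuity
  and (S1) follow from the continuity of $\sigma$ and Lemma \ref{lem:sigma}(c).
  Summing \eqref{eq:nu} over a subdivision of $[a,b]$ gives \eqref{eq:match}.
\end{proof}

We now verify (R3). Let $c\go x$ for two members $i,j$. Write $f=\fl cF$ and
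$g=\fl cG$, and suppose $x\ge f$ and $x_i>f_i$.

Assume first that $x_j>f_j$. If $x\ge g$, both sacrifices vanish. Otherwise
$g\go x$, and the sacrifices from $c$ equal those from $g$ by (S1). They are
equal to each other by Lemmas \ref{lem:count} and \ref{lem:last}.

Now let $x_j=f_j$. There is nothing to prove if $c_j=f_j$. Otherwise, for each
$y\in(f_j,c_j]$, the path of $c$ has a point $(x',y)$ with $x'\ge x_i$. By the
first case,
\[
  \Delta_j(c_j,y)=\Delta_i(c_i,x')\le\Delta_i(c_i,x_i).
\]
Letting $y\downarrow f_j$ proves (R3).

It remains to prove (S2). Let $b$ be a ledge of $F_i$, and suppose that the
left limit $u_i(b-)$ is finite. Take another member $j$ and an interval
$[a',b']$ that misses $F_j$ and has $\delta=u_j(b')-u_j(a')>0$. Choose $a<b$
such that $[a,b)$ misses $F_i$ and $u_i(b-)-u_i(a)<\delta$. For $d\in(a,b)$,
the path of $(d,b')$ has a point $(a,y)$. By (R1) and (R3),
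$\Delta_j(b',y)<\delta$, so $y>a'$. Letting $d\uparrow b$ along a suitable
sequence, we find a point $(a,y)$ with $y\ge a'$ on the path of $(b,b')$. That
path also contains $(b,\fl{b'}F)$, and $\fl{b'}F<a'$. The two points are
incomparable, a contradiction. This completes the proof of Theorem
\ref{thm:ladder}. \qed

\section{Proof of Theorem \ref{thm:scale}}

\begin{proof}
  Isoelastic equal sacrifice rules and weighted constrained equal awards rules
  are scale invariant ladder rules. A smallest-first rule is consistent and
  scale invariant because the sorting is unaffected by removing agents or
  rescaling claims. It satisfies composition down because a group that has been
  partly reduced remains the first group with positive claims. Under a priority
  composition, $c\go x$ holds if and only if it holds within each class and
  $x_i<c_i$ implies $x_j=0$ for every $j$ less senior than $i$. These conditions
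  pass to pairs, are transitive, and are scale invariant. So statement 2 implies
  statement 1.

  Conversely, let $r$ satisfy Axioms \ref{ax:cons}, \ref{ax:down}, and
  \ref{ax:scale}. Lemmas \ref{lem:paths}--\ref{lem:cycles} apply. If $L$ is a
  lower set, so is its rescaling $tL$ for every $t>0$.

  \medskip\noindent\emph{Step 1: Priority classes.}
  Call $A\subseteq\cN$ \emph{senior} if $A\times(0,\infty)$ is a lower set.
  Senior sets are nested, by the asymmetry of $\succ$. Put two agents in the
  same class if they belong to the same senior sets. This gives a totally
  ordered partition. If a senior set contains $i$ but not $j$, then by Lemma
  \ref{lem:wait} agent $j$ loses everything before agent $i$ loses anything. By
  Lemma \ref{lem:paths}(b), $r$ is the priority composition of its restrictions
  to the classes.

  A nonempty proper subset of a class cannot be senior for the restricted rule,
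  since adding all more senior classes would give a senior set that splits the
  class. We may therefore assume that $\cN$ is a single class of at least three
  agents, with no senior sets other than $\emptyset$ and $\cN$.

  \medskip\noindent\emph{Step 2: A lower set that is not dense.}
  Suppose that $L$ is a nonempty lower set and that some $L_i$ is not dense in
  $(0,\infty)$. The lower sets $\bigcup_t tL$ and $\bigcap_t tL$ show that
  $\{l:L_l\ne\emptyset\}$ and $\{l:L_l=(0,\infty)\}$ are senior. Hence every
  $L_l$ is a nonempty proper subset of $(0,\infty)$. The additive semigroups
  \[
    S_l=\{\theta\in\R:e^\theta L_l\subseteq L_l\}
  \]
  thus contain $0$ and differ from $\R$, and $S_i$ is not dense. For $j\ne i$ we
  have
  \begin{equation}\label{eq:semi}
    (-S_i)\cup S_j=\R.
  \end{equation}
  Otherwise there are $t>0$, $x\in L_i\setminus tL_i$, and
  $y\in tL_j\setminus L_j$. The lower sets $L$ and $tL$ then give both
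  $(j,y)\succ(i,x)$ and $(i,x)\succ(j,y)$.

  Fix $j\ne i$. By \eqref{eq:semi}, $S_j$ contains an open interval, and hence
  an unbounded interval. As $S_j\ne\R$, it has no element of the opposite sign.
  So $S_j\subseteq Q$, where $Q$ is $[0,\infty)$ or $(-\infty,0]$. Now
  \eqref{eq:semi} gives $S_i\supseteq Q$, hence $S_i=Q$, and then $S_l\supseteq Q$
  for every $l$. Let $w_l\in(0,\infty)$ be the endpoint of the interval $L_l$
  that lies in $(0,\infty)$.

  Suppose $Q=(-\infty,0]$, so that each $L_l$ extends from $0$ to $w_l$. The
  lower sets $tL$ show that $(i,x)\succ(j,y)$ whenever $x/w_i>y/w_j$, for any
  distinct agents $i,j$. Let $c_{ij}\go x_{ij}$ with $x_j<c_j$. If
  $x_i/w_i>x_j/w_j$, choose $y\in(x_j,c_j]$ with $y/w_j<x_i/w_i$. The path has a
  point $(x',y)$ with $x'\ge x_i$. By Lemma \ref{lem:wait} it also contains
  $(w_iy/w_j,y)$, which is not comparable with $x_{ij}$. Hence every agent who is
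  not paid in full has the largest weighted award. This is the weighted
  constrained equal awards rule.

  Suppose $Q=[0,\infty)$. Then $(i,x)\succ(j,y)$ whenever $x/w_i<y/w_j$, and
  Lemma \ref{lem:wait} gives
  \begin{equation}\label{eq:small}
    x/w_i<y/w_j\quad\Longrightarrow\quad(x,y)\go(0,y).
  \end{equation}
  The comparison of $(i,tw_i)$ with $(j,tw_j)$ does not depend on $t$. By Lemma
  \ref{lem:cycles} it defines a weak order on the agents. If
  $(i,w_i)\succ(j,w_j)$, then by \eqref{eq:small} agent $i$ loses everything
  first also when the weighted claims are equal. If $i$ and $j$ are tied, a path
  that starts on the ray through $(w_i,w_j)$ stays on it. Indeed, suppose it
  reaches a point $z$ with $z_i/w_i<z_j/w_j$, and let $v\ne0$ be its last point
  on the ray before $z$. By \eqref{eq:small}, the path of $v$ contains $(0,y_j)$
  for every one of its points $y$ strictly between $v$ and $z$. Letting $y\to v$
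  gives $v\go(0,v_j)$, which contradicts the tie. Thus $r$ agrees with a
  smallest-first rule on all pairs, and so on all problems.

  \medskip\noindent\emph{Step 3: Continuity in the remaining case.}
  Now suppose that every nonempty lower set is dense for every agent. Then no
  strict relation $(i,b)\succ t$ holds. Otherwise $(i,x)\succ t$ for all $x$ in
  some interval $(a,b]$. The set $L(t)$ contains a state $w$ of a third agent,
  and $L(w)$ contains one of these states $(i,x)$, contrary to Lemma
  \ref{lem:cycles}. So no agent bears a loss alone while another agent has a
  positive award.

  Fix distinct agents $i,j,k$. For $l\in\{i,j\}$, $\alpha\in(0,1]$, and $z>0$,
  there is therefore a unique function $\sigma^l_{\alpha,z}$ such that
  $(z,x)\go(\alpha z,\sigma^l_{\alpha,z}(x))$ for the agents $k,l$. It is
  continuous in $\alpha$, because each path is closed. It is nondecreasing in $x$
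  by the argument of Lemma \ref{lem:sigma}(b). Also
  $\sigma^l_{\alpha,z}(x)<x$ for $\alpha<1$ and $x>0$, and scale invariance gives
  $\sigma^l_{\alpha,z}(x)=z\,\sigma^l_{\alpha,1}(x/z)$. The discontinuities of the
  monotone functions $\sigma^i_{\alpha,1}$ and $\sigma^j_{\alpha,1}$, for
  rational $\alpha$, form a countable set $Z$.

  Let $c^n\to c$ be claims of $i$ and $j$, and fix $E_0\le|c|$. Set $r(d,E)=d$
  for $E>|d|$, which preserves the Lipschitz bound in $E$. By that bound, the set
  of $E\in[E_0,|c|]$ with $r(c^n,E)\to r(c,E)$ is closed and contains $|c|$. Let
  $E^*$ be its minimum, and suppose $E^*>E_0$. Put $x^n=r(c^n,E^*)$ and
  $x=r(c,E^*)$. If a coordinate of $x$ is zero, then the same coordinate of
  $r(c^n,E_0)$ tends to zero and the other tends to $E_0$. This is convergence at
  $E_0$, a contradiction. Otherwise choose $z$ with $x_i/z,x_j/z\notin Z$. For
  rational $\alpha<1$ close to $1$, the point
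  \[
    y=\bigl(\sigma^i_{\alpha,z}(x_i),\sigma^j_{\alpha,z}(x_j)\bigr)
  \]
  satisfies $E_0<|y|<E^*$. Define $y^n$ from $x^n$ in the same way. Then
  $y^n\to y$. Consistency in the problems of $i,j,k$ gives $x\go y$ and
  $x^n\go y^n$. By the Lipschitz bound, $r(c^n,|y|)\to y=r(c,|y|)$, which
  contradicts the minimality of $E^*$. Hence $E^*=E_0$. Together with the
  Lipschitz bound and Lemma \ref{lem:paths}(c), this shows that $r$ is
  continuous.

  \medskip\noindent\emph{Step 4: Isoelastic scales.}
  By Lemma \ref{lem:floors} and the density of lower sets, the zero grid and the
  full grid are the only floors. Theorem \ref{thm:ladder} shows that $r$
  equalizes sacrifice for continuous, strictly increasing functions $u_i$ on
  $(0,\infty)$. Fix $t>0$. By scale invariance, for $i\ne j$, an interval of $i$
  and an interval of $j$ have equal increments under $u_i,u_j$ if and only if they
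  have equal increments under $u_i(t\,\cdot),u_j(t\,\cdot)$. So the increment of
  $v\mapsto u_i(t\,u_i^{-1}(v))$ over a sufficiently short interval depends only on
  the length of that interval, and it is the same for any two agents. These
  continuous functions are therefore affine with a common slope:
  \[
    u_i(tx)=A(t)u_i(x)+B_i(t).
  \]
  Normalize $u_i(1)=0$, so that $B_i=u_i$. The function $A$ is positive,
  continuous, and multiplicative, so $A(t)=t^p$ for some $p\in\R$. If $p=0$, then
  $u_i(tx)=u_i(t)+u_i(x)$ and $u_i=w_i\ln$. If $p\ne0$, exchanging $t$ and $x$
  gives $u_i(x)(t^p-1)=u_i(t)(x^p-1)$, so $u_i(x)=w_i(x^p-1)/p$. In both cases
  $w_i>0$, since $u_i$ is strictly increasing.
\end{proof}

\end{document}
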